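\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\col}{col}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Free}{\textnormal{\textsc{Free}}}

\title{A Short Recursion for Fair Max-Min Diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Fair Max-Min Diversification (FMMD), each of $n$ points in a metric space has
one of $m$ colors, and we must select a prescribed number of points of each color
so that the closest selected pair is as far apart as possible. Mahabadi, Narayanan,
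and Sivashankar recently obtained a $6$-approximation that meets every quota
exactly and runs in time $2^{O(m2^m)}\poly(n)$. We give a short proof of a stronger
statement: there is a $4$-approximation running in time $2^m\poly(n)$. The algorithm
is a recursion that swaps one point at a time, and its analysis is a single
induction using the triangle inequality.

Their second theorem, on overlapping colors with lower and upper quotas, follows by
calling the same algorithm as a subroutine. There we improve the factor from $6$ to
$4$ and the running time from $2^{2^{O(m^2)}}\poly(n)$ to $2^{O(m2^m)}\poly(n)$.
\end{abstract}

\section{Introduction}

A good summary of a data set should not contain two nearly identical items.
\emph{Max-Min Diversification} models this by asking for $k$ points of a metric
space whose smallest pairwise distance is as large as possible. Repeatedly taking
the farthest point gives a $2$-approximation, and any better factor is
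NP-hard~\cite{Gon85,RRT94}. When the data fall into $m$ categories, or colors, and
the summary must contain a given number of items from each, the problem is called
\emph{Fair Max-Min Diversification} (FMMD)~\cite{MMM21}.

Mahabadi, Narayanan, and Sivashankar~\cite{MNS26} proved that FMMD has a
constant-factor approximation that respects the quotas exactly and runs in time
$f(m)\poly(n)$. Their proof thins out the input, shows that any unsatisfactory
solution has an improving exchange of bounded size, and builds a kernel in which
this exchange can be found by enumeration. For overlapping colors they carry out
the last two stages again, with vector-valued moves and the Steinitz lemma.

We show that none of these stages is needed. A direct recursion performs the
exchange as it goes, and it also gives a better factor and a singly exponential $f$.

\subsection{Problem Formulation}

The input contains a set $X$ of $n$ points with a metric $d$, and
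$[m]=\{1,\ldots,m\}$ is the set of colors. The \emph{diversity} $\diver(T)$ of
$T\subseteq X$ is the least distance between two distinct points of $T$, or
$\infty$ if $|T|\le1$. We consider the two models of~\cite{MNS26}. In both we assume
that a feasible set exists, and we write $\OPT$ for the largest diversity of such
a set.

\paragraph{Exact quotas.}
Every point $p$ has one color $\col(p)\in[m]$, and we are given nonnegative integers
$k_1,\ldots,k_m$ with sum $k$. The feasible sets are those with exactly $k_i$ points
of color $i$ for each $i$.

\paragraph{General case.}
Every point $p$ has a set of colors $\sigma(p)\subseteq[m]$, its \emph{profile}. We
are given an integer $k$ and integers $0\le\ell_j\le u_j\le k$ for $j\in[m]$. The
feasible sets are the sets $T$ of size $k$ with
$\ell_j\le|\{p\in T:j\in\sigma(p)\}|\le u_j$ for each $j$.

\subsection{Our Results}

We obtain deterministic algorithms with the following guarantees.
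\begin{enumerate}[label=(\roman*),leftmargin=*]
  \item \emph{Exact quotas (Theorem~\ref{thm:exact}).}
  Factor $4$ in time $2^m\poly(n)$. This implies~\cite[Theorem~3.1]{MNS26}, which
  has factor $6$ and time $2^{O(m2^m)}\poly(n)$.

  \item \emph{General case (Theorem~\ref{thm:general}).}
  Factor $4$ in time $2^{O(m2^m)}\poly(n)$. This implies~\cite[Theorem~4.1]{MNS26},
  which has factor $6$ and time $2^{2^{O(m^2)}}\poly(n)$.
\end{enumerate}
The proof of~(i) uses no outside result. The proof of~(ii) uses one, integer
programming in few variables, which~\cite{MNS26} also needs in order to find a
starting solution.

\subsection{Prior and Related Work}

FMMD originates with Moumoulidou et al.~\cite{MMM21}, whose polynomial-time
algorithm has factor $3m-1$. Addanki et al.~\cite{AMMM22} lowered this to $m+1$, and
reached constant factors when the quotas may be relaxed. See~\cite{MNS26} for a
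fuller history. Besides that paper, two recent works are close to ours.

\medskip
Mestre, Trinh, and Wirth~\cite{MTW26} gave a $4$-approximation for exact quotas in
time $2^{O(k)}\poly(n)$. They round a linear program using Haxell's augmenting
procedure for independent transversals~\cite{Hax95,GH20}. Our recursion is a version
of that procedure. The pattern of choosing a candidate, turning to the colors of its
blockers, and swapping a blocker out is Haxell's. Its use for FMMD, with a count of
balls of radius $\OPT/2$ to show that a candidate exists, appears in~\cite{MTW26}.

\medskip
Ansari et al.~\cite{AABMZ26} gave a $4$-approximation for exact quotas that is
polynomial for each fixed $m$. They use the Steinitz lemma to show that an improving
exchange with fewer than $(2m+1)^m$ new points exists, and then try all sets of that
size, so the exponent of $n$ grows with $m$. They keep selected points of equal
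color at distance at least $\OPT/2$ while aiming for diversity $\OPT/4$, so that a
candidate has at most one blocker per color. We maintain the same separation.
In~\cite{MNS26} the analogous property is obtained by preprocessing.

\medskip
What is new here is the rule for choosing candidates. In~\cite{MTW26} a candidate
must be far from the \emph{earlier candidates}, and the chain of candidates is bounded
in terms of $k$. We require it to be far from \emph{all selected points of the colors
reached so far}. Then every level of the search reaches a new color, and the running
time can be bounded in terms of $m$ directly.

\subsection{Technical Overview}

Let $r=\OPT/4$. We grow a set $T$ one point at a time, keeping its points at distance
at least $r$, and those of equal color at distance at least $2r$.

\paragraph{Freeing a point.}
Suppose that $T$ has too few points with colors in a set $I$. By pigeonhole, some
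point $y$ with a color in $I$ is at distance at least $2r$ from all of them. The
points of $T$ at distance less than $r$ from $y$, its blockers, therefore have colors
outside $I$. We add these colors to $I$ and recurse. The recursion returns an
unblocked point, which either has a color in the original $I$ and can be used instead
of $y$, or can replace a blocker of $y$. Everything the recursion inserts is at
distance at least $2r$ from the blockers of $y$, so $y$ never gains a new one.

\paragraph{The general case.}
We regard each profile as a single color and let an integer program propose quotas
for the profiles. The exact-quota algorithm either meets them or names a set of
profiles from which too many points were requested. In the second case we tighten
the program and try again.

\section{Preliminaries}

\subsection{Guessing and Covering}
\label{sec:guess}

If $k\le1$, we check all sets of size $k$. Otherwise $\OPT$ is the distance between
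two points of $X$, so we try $r=d(p,q)/4$ for all distinct $p,q\in X$ and keep the best
set found.\footnote{If distinct points may be at distance zero, skip the guess $r=0$
and include one arbitrary feasible set among the outputs. In the general case, any
solution of the initial program in Section~\ref{sec:counts} provides one.}
It therefore suffices to give a routine that runs within the claimed time for every
$r>0$, outputs only feasible sets, and outputs one of diversity at least $r$ when
$4r\le\OPT$. From now on $r>0$ is fixed.

Write $d(y,Z)=\min_{z\in Z}d(y,z)$, with $d(y,\varnothing)=\infty$.

\begin{lemma}
\label{lem:cover}
Let $S,Z\subseteq X$. If $\diver(S)\ge4r$ and $d(s,Z)<2r$ for all $s\in S$, then
$|S|\le|Z|$.
\end{lemma}

\begin{proof}
Send each $s\in S$ to a nearest point of $Z$. Two points with a common image would be
less than $4r$ apart, so the map is injective.
\end{proof}

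\subsection{Separated Sets and Blockers}

Suppose that each point has one color. For $U\subseteq X$ and $I\subseteq[m]$, let
$U_I$ consist of the points of $U$ with colors in $I$. We abbreviate $U_{\{i\}}$ to
$U_i$ and put $k_I=\sum_{i\in I}k_i$.

\begin{definition}
A set $T\subseteq X$ is \emph{separated} if $\diver(T)\ge r$ and $\diver(T_i)\ge2r$
for each color $i$. The \emph{blockers} of a point $y\in X$ are the elements of
\[
  B(y)=\{p\in T:d(p,y)<r\}.
\]
A point $z$ is \emph{free for $I$} if $\col(z)\in I$, $d(z,T_I)\ge2r$, and
$B(z)=\varnothing$.
\end{definition}

Blockers and freeness always refer to the current set $T$. A free point lies outside
$T$, and adding it to a separated $T$ gives a separated set.

\section{Exact Quotas}

\begin{theorem}[Exact quotas]
\label{thm:exact}
For exact-quota FMMD in any metric, a feasible set of diversity at least $\OPT/4$ can
be computed deterministically in time $2^m\poly(n)$.
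\end{theorem}

\subsection{Freeing a Point}

The procedure below modifies a global set $T$ and returns a point that is free for
$I$. An abort stops all pending calls.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
$\Free(I)$:
\begin{enumerate}[label=\arabic*.,itemsep=2pt,topsep=4pt]
  \item Choose $y\in X_I$ with $d(y,T_I)\ge2r$. If there is none, abort and report $I$.
  \item While $B(y)\ne\varnothing$:
  \begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=1pt]
    \item Let $J=I\cup\{\col(p):p\in B(y)\}$ and $z=\Free(J)$.
    \item If $\col(z)\in I$, return $z$.
    \item Otherwise, replace in $T$ the blocker of $y$ of color $\col(z)$ by $z$.
  \end{enumerate}
  \item Return $y$.
\end{enumerate}
\end{minipage}}
\end{center}

Only Step~2(c) alters $T$, so the number of points of each color in $T$ never changes.

\begin{lemma}
\label{lem:free}
Let $T$ be separated and let $I\subseteq[m]$. Running $\Free(I)$ takes at most
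$2^{m-|I|}$ calls, including the first. Unless it aborts, it returns a point that is
free for $I$, and at that moment
\begin{equation}
\label{eq:inv}
\text{$T$ is separated,\quad $T_I$ is unchanged,\quad and every new $p\in T$ has
$d(p,T_I)\ge2r$.}
\tag{$*$}
\end{equation}
Here ``unchanged'' and ``new'' are relative to the start of the call.
\end{lemma}

\begin{proof}
We use induction on $m-|I|$, and show that~\eqref{eq:inv} is an invariant of the loop.
It holds trivially after Step~1.

Consider an iteration, and let $B\ne\varnothing$ be the set $B(y)$ at its start. Since
$d(y,T_I)\ge2r$, no point of $B$ has a color in $I$. Any two points of $B$ are less
than $2r$ apart, so they have different colors. Hence
\begin{equation}
\label{eq:size}
  |J|=|I|+|B|>|I|.
\end{equation}
Thus no iteration occurs in the base case $I=[m]$, and otherwise the induction
hypothesis applies to $\Free(J)$. Suppose that this call does not abort.

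\paragraph{The recursive call.}
We have $T_I\cup B\subseteq T_J$. So the call leaves $T_I$ unchanged, leaves $B$ in
$T$, and keeps $T$ separated. Moreover, if $p$ is either $z$ or a point of $T$ that is
new since the start of $\Free(J)$, then $d(p,T_I\cup B)\ge2r$. In
particular~\eqref{eq:inv} still holds. Also, taking any $b\in B$,
\[
  d(p,y)\ge d(p,b)-d(b,y)>2r-r=r.
\]
Therefore $B(y)$ is still $B$, and $z$ would not block $y$ if it were inserted.

\paragraph{The swap.}
The point $z$ is free for $J$. If $\col(z)\in I$, then $z$ is also free for $I$, as
required in Step~2(b). Otherwise $\col(z)\in J\setminus I$, so exactly one point of $B$
has this color. Replacing that point by $z$ preserves~\eqref{eq:inv}, because
$T\cup\{z\}$ is separated, $\col(z)\notin I$, and $d(z,T_I)\ge2r$. It also reduces
$|B(y)|$ by one. Hence the loop ends, and if Step~3 is reached then $y$ is free for $I$.

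\paragraph{The number of calls.}
By~\eqref{eq:size}, the values of $|J|$ in successive iterations are strictly
decreasing and lie in $\{|I|+1,\ldots,m\}$. Whether or not an abort occurs, the number
of calls is thus at most
\[
  1+\sum_{j=|I|+1}^{m}2^{m-j}=2^{m-|I|}.\qedhere
\]
\end{proof}

\subsection{Filling the Quotas}

\begin{lemma}
\label{lem:fill}
Given nonnegative integers $k_1,\ldots,k_m$ with sum $k\le n$, one can find in time
$2^m\poly(n)$ either
\begin{enumerate}[label=(\roman*)]
  \item a set $T\subseteq X$ with $\diver(T)\ge r$ and $|T_i|=k_i$ for all $i$, or
  \item a set $I\subseteq[m]$ such that $|S_I|<k_I$ for every $S\subseteq X$ with
  $\diver(S)\ge4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $T=\varnothing$. While some color $a$ has $|T_a|<k_a$, run $\Free(\{a\})$ and
add the returned point to $T$. By Lemma~\ref{lem:free}, each such step keeps $T$
separated and raises $|T_a|$ by one, leaving the other counts as they were. If no call
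aborts, we obtain~(i) after $k$ steps.

Suppose that a call $\Free(I)$ aborts during a step for color $a$. The argument of
$\Free$ only grows along the recursion, so $a\in I$. At this moment $|T_a|<k_a$ and
$|T_i|\le k_i$ for all $i$, so $|T_I|<k_I$. The abort means that $d(y,T_I)<2r$ for all
$y\in X_I$. If $\diver(S)\ge4r$, then Lemma~\ref{lem:cover} applied to $S_I$ and $T_I$
gives $|S_I|\le|T_I|<k_I$. This is~(ii).

There are at most $k2^{m-1}$ calls in all, and each does $\poly(n)$ work apart from its
recursive calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:fill} for each guess $r$ of Section~\ref{sec:guess}, discarding
the guess in case~(ii). When $4r\le\OPT$, an optimal set $S$ has $\diver(S)\ge4r$ and
$|S_I|=k_I$ for all $I$. This excludes~(ii), so we get a feasible set of diversity at
least $r$.
\end{proof}

\section{General Case}

\begin{theorem}[General case]
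\label{thm:general}
For FMMD with overlapping colors and lower and upper quotas in any metric, a feasible
set of diversity at least $\OPT/4$ can be computed deterministically in time
$2^{O(m2^m)}\poly(n)$.
\end{theorem}

Let $\Pi$ be the set of profiles that occur in $X$, and let $\tau=|\Pi|\le2^m$. The
profiles partition $X$, so we can use them as the colors in Lemma~\ref{lem:fill}.
Accordingly, for $I\subseteq\Pi$ we now write $U_I$ for the set of points of $U$ with
profiles in $I$.

\subsection{Choosing the Profile Counts}
\label{sec:counts}

Given integer bounds $b_I$ for $I\subseteq\Pi$, consider the following program in
nonnegative integer variables $c_P$, $P\in\Pi$:
\begin{equation}
\label{eq:ip}
  \sum_{P\in\Pi}c_P=k,\qquad
  \ell_j\le\sum_{P\ni j}c_P\le u_j\quad(j\in[m]),\qquad
  \sum_{P\in I}c_P\le b_I\quad(I\subseteq\Pi).
\end{equation}
Initially $b_I=|X_I|$. A set with $c_P$ points of each profile $P$ is feasible exactly
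when $c$ satisfies the first two groups of constraints. This is the program
of~\cite[Section~4.4]{MNS26}, with bounds on sets of profiles added. We tighten these
bounds whenever rounding fails, following the standard round-or-cut approach (see,
e.g.,~\cite{CFLP00}). To solve the program we use the following result.

\begin{theorem}[Lenstra~\cite{Len83}, Kannan~\cite{Kan87}]
\label{thm:ip}
Given a system of rational linear inequalities in $\tau$ variables with encoding length
$L$, one can deterministically find an integer solution, or decide that there is none,
in time $\tau^{O(\tau)}\poly(L)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For each guess $r$, start with $b_I=|X_I|$ for all $I$ and repeat the following round.
Solve~\eqref{eq:ip}, and discard the guess if it has no solution. Otherwise apply
Lemma~\ref{lem:fill} with the $\tau$ profiles as colors and the numbers $c_P$ as quotas.
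In case~(i), output the set found, which is feasible and has diversity at least $r$, and
stop. In case~(ii), lower $b_I$ to $\sum_{P\in I}c_P-1$ for the reported set $I$.

At all times,
\[
  |S_I|\le b_I\qquad\text{for all $I\subseteq\Pi$ and all $S\subseteq X$ with
  $\diver(S)\ge4r$.}
\]
This is clear at the start, and case~(ii) says precisely that each update preserves it.
If $4r\le\OPT$, the profile counts of an optimal set therefore always
solve~\eqref{eq:ip}, and the guess is never discarded.

Taking $S=\varnothing$ shows that the bounds stay nonnegative. They start at most $n$,
and every round but the last strictly lowers one of them, so there are at most
$n2^\tau+1$ rounds. The program has encoding length $2^{O(\tau)}\poly(m,\log n)$. By
Theorem~\ref{thm:ip} and Lemma~\ref{lem:fill}, and since $\tau\le2^m$, each round takes
time $2^{O(m2^m)}\poly(n)$. The same bound then holds for all rounds and guesses
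together.
\end{proof}

\section{Discussion}

It remains open, as asked in~\cite{MNS26}, whether exact quotas admit a constant factor
in time $\poly(n,m)$. In our algorithm the only exponential cost is the branching of
$\Free$.

Improving the factor $4$ would require a different reason for rejecting a guess. We
reject only when some $X_I$ is covered by fewer than $k_I$ open balls of radius $2r$.
Such a cover cannot exist if $X$ carries nonnegative weights giving each color $i$
weight at least $k_i$ and each of these balls weight at most $1$. These conditions form
the ball LP of~\cite{AMMM22}, and Mestre, Trinh, and Wirth~\cite{MTW26} exhibit an
instance where they can be met with $r=\OPT$.

\section*{AI Disclosure}

The proofs and text of this paper were produced by an AI system. They have not been
checked by a human referee or a proof assistant.

\end{document}
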